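\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\lp}{\mathsf{LP}}
\newcommand{\gap}{\mathsf{gap}}

\title{A Short Proof of the Integrality Gap for the\\ Firefighter Problem on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the firefighter problem on trees, a fire starts at the root and advances one layer per time step. One vertex may be protected in each step, and the goal is to save as many vertices as possible. Chalermsook and Vaz proved that the canonical LP relaxation has integrality gap $1-1/e$, using a gadget that is composed with itself over several phases.

We give a short proof of their theorem. The tree is described by one rule: the $i$-th branching vertex sends $k^{i+1}$ paths down to layer $k^i$. The fractional and the integral bound each take one paragraph. The argument extends to several firefighters. On trees of maximum degree $d$, it improves their bound of $1-1/e+O(1/\sqrt d)$ to $1-1/e+O(1/d)$.
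\end{abstract}

\section{Introduction}

The firefighter problem, due to Hartnell~\cite{Hartnell}, models the containment of a process that spreads through a graph. A fire breaks out at a vertex $s$. In every time step we protect one vertex that is not yet burning, and then all unprotected neighbors of burning vertices catch fire. In the maximization problem {\sc Max-FF}, we want as many vertices as possible to escape the fire.

General graphs admit no $n^{1-\epsilon}$ approximation unless $\mathrm{P}=\mathrm{NP}$~\cite{ACHS}. On trees the problem is still NP-hard~\cite{FKMR}, but Cai, Verbin and Yang~\cite{CVY} obtained a $(1-1/e)$ approximation by rounding the canonical LP relaxation. Chalermsook and Vaz~\cite{CV} showed that no rounding of this LP has a better guarantee relative to the LP value.

\subsection{Our Contributions}

We give a simpler, self-contained proof of their result.

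\begin{theorem}[Chalermsook and Vaz~\cite{CV}]\label{thm:main}
For every $\epsilon>0$, there is an unweighted tree $T$ with root $s$ on which the optimum of {\sc Max-FF} is at most $1-1/e+\epsilon$ times the optimum of the canonical LP.
\end{theorem}

Two ideas are taken from~\cite{CV}. The first is to use \emph{spiders} (subdivided stars) of geometrically growing sizes, each served by the LP in its own range of layers. The second is to make a vertex valuable by attaching many leaves to it.

The proof in~\cite{CV}, the only earlier one we know, measures progress by counting vertices in a common layer. Its gadget therefore hangs a second spider below each foot of the first ones, so that all trees of a phase regain the same depth and the same number of leaves. The firefighters can cut these second spiders too. This calls for a separate estimate, and for an error term that is carried through all phases. Our proof differs in two ways.

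\begin{itemize}
\item We never rebalance the tree. Each branching vertex divides its weight equally among its legs, and weights are converted into leaves once, at the end. The second spiders, the gadget and its error term all disappear.
\item We spread the LP value along the legs, instead of placing it on feet at staggered depths. All legs of a spider then have the same length, and one parameter $k$ determines all the spiders.
\end{itemize}

The same argument recovers the versions of the theorem in~\cite{CV} for $b$ firefighters and for $1/k$-integral solutions. For maximum degree $d$, it gives $1-1/e+O(1/d)$, where~\cite{CV} outlines a bound of $1-1/e+O(1/\sqrt d)$.

\medskip
{\bf Organization:} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:gap} proves Theorem~\ref{thm:main}. The variants are treated afterwards, in Section~\ref{sec:ext}, and the main proof does not use them.

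\medskip
{\bf Related results:}
Cai et al.~\cite{CVY} had shown the gap of $1-1/e$ for integral solutions confined to the support of an optimal LP solution. For the problem of saving all leaves with the fewest firefighters, Chalermsook and Chuzhoy~\cite{CC} proved that the LP gap is $\Theta(\log^* n)$. To our recollection, their lower bound is already built from spiders. Iwaikawa, Kamiyama and Matsui~\cite{IKM} improved on the ratio $1-1/e$ for trees of bounded degree. Adjiashvili, Baggio and Zenklusen~\cite{ABZ} gave a PTAS for all trees by combining the LP with enumeration.

\section{Preliminaries}\label{sec:prelim}

Let $T$ be a tree rooted at $s$. The layer $L_j$ consists of the vertices at distance $j$ from $s$, and $P_v$ is the path from $s$ to $v$ with $s$ removed.

A \emph{strategy} is a sequence $u_1,u_2,\ldots$ of vertices, where $u_t$ is picked at time $t$. Call $v\in L_j$ \emph{blocked} if $v\in\{u_1,\ldots,u_j\}$, that is, if it is picked before the fire can reach it. A vertex $v$ is \emph{saved} if $P_v$ contains a blocked vertex, and it \emph{burns} otherwise. Let $\opt(T,s)$ be the largest number of vertices saved by a strategy. Directly from the definition,
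\begin{equation}\label{eq:budget}
L_1\cup\dots\cup L_j \text{ contains at most $j$ blocked vertices.}
\end{equation}

{\bf LP Relaxation:} The canonical relaxation is
\[
\begin{aligned}
\text{(LP-1)}\qquad \max\ & \sum_{v\in V(T)} y_v\\
& \sum_{v\in L_j}x_v\le 1 &&\text{for all } j\ge1,\\
& y_v\le \sum_{u\in P_v}x_u &&\text{for all } v,\\
& x_v,y_v\in[0,1] &&\text{for all } v.
\end{aligned}
\]
We write $\lp(T,s)$ for its optimum and set $\gap(T,s)=\opt(T,s)/\lp(T,s)$.

\section{Integrality Gap of (LP-1)}\label{sec:gap}

{\bf Construction:}
Fix an integer $k\ge2$. We grow a tree in which certain vertices, called \emph{hubs}, have a generation and a weight $w$. Hubs are numbered $1,2,3,\ldots$ as they are created. Hub $1$ is the root $s$, of generation $0$ and weight $1$. We process the hubs in order, by the following rule.

\begin{quote}
If hub $i$ has generation less than $k$, attach to it $k^{i+1}$ new disjoint paths, its \emph{legs}, all ending in layer $k^i$. Their ends become hubs of the next generation, and each receives an equal share of the weight of hub $i$.
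\end{quote}

A leg includes its lower end but not hub $i$. The rule makes sense because hub $i$ is the root or was created by an earlier hub, so its layer is at most $k^{i-1}$. The process stops because each generation is finite. Let $n_0$ be the number of vertices built so far.

The hubs of generation $k$ are called \emph{terminals}, and their weights sum to $1$. Take a positive integer $N$ such that $Nw(t)$ is an integer for every terminal $t$, and attach $Nw(t)$ leaves to each $t$. The resulting tree $T$ has $N$ leaves and $n_0$ other vertices. Note that $N$ can be arbitrarily large, while $n_0$ depends only on $k$.

\medskip
\noindent{\bf Fractional Solution:} The LP serves one hub at a time.

\begin{lemma}\label{lem:frac}
$\lp(T,s)\ge(1-1/k)N$.
\end{lemma}

\begin{proof}
For each non-terminal hub $i$, \emph{reserve} the layers $L_j$ with $k^{i-1}<j\le k^i$. Every leg of hub $i$ has exactly one vertex in each of these layers. Set $x_v=1/k^{i+1}$ on these vertices, and $x_v=0$ on all remaining vertices. No layer is reserved twice, so the values in a layer sum to $0$ or $1$. The values on a leg of hub $i$ sum to
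\[
\frac{k^i-k^{i-1}}{k^{i+1}}=\frac1k\Bigl(1-\frac1k\Bigr).
\]
The path from $s$ to a leaf contains $k$ entire legs. Hence we may set $y_v=1-1/k$ on all $N$ leaves, and $y_v=0$ elsewhere.
\end{proof}

\noindent{\bf Integral Solution:} No strategy has time to cut more than a $1/k$ fraction of the legs of any hub.

\begin{lemma}\label{lem:int}
$\opt(T,s)\le\bigl(1-(1-1/k)^k\bigr)N+2n_0$.
\end{lemma}

\begin{proof}
Fix a strategy. The $k^{i+1}$ legs of a non-terminal hub $i$ are disjoint and lie in the first $k^i$ layers. By~\eqref{eq:budget}, at most $k^i$ of them contain a blocked vertex. So if hub $i$ burns, at least a $1-1/k$ fraction of its weight passes to burning hubs of the next generation. Since the root burns, the burning terminals have total weight at least $(1-1/k)^k$.

Thus at least $(1-1/k)^kN$ leaves have a burning parent, and each of them burns unless it is itself blocked. The height of $T$ is at most $n_0$, so by~\eqref{eq:budget} at most $n_0$ leaves are blocked. Counting all $n_0$ non-leaves as saved gives the bound.
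\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Divide the bound of Lemma~\ref{lem:int} by that of Lemma~\ref{lem:frac}. Since $(1-1/k)^{k-1}\ge1/e$ and $1-1/k\ge 1/2$,
\begin{equation}\label{eq:ratio}
\gap(T,s)\le\frac{1-(1-1/k)^k+2n_0/N}{1-1/k}
\le 1-\frac1e+\frac1{k-1}+\frac{4n_0}{N}.
\end{equation}
Choose $k\ge1+2/\epsilon$, and then $N\ge8n_0/\epsilon$.
\end{proof}

\subsection{Extensions}\label{sec:ext}

{\bf Several firefighters:}
Suppose that $b$ vertices may be picked per step, so that the LP allows a total of $b$ in each layer. Give hub $i$ exactly $bk^{i+1}$ legs, and keep the values $x_v=1/k^{i+1}$. The bound in~\eqref{eq:budget} becomes $bj$, so both lemmas hold with the same proofs, with $(b+1)n_0$ in place of $2n_0$. Hence Theorem~\ref{thm:main} holds for every fixed $b$.

\medskip
\noindent{\bf $1/k$-integral solutions:}
Fix an integer $D\ge2$, and give hub $i$ exactly $k(D^i-D^{i-1})$ legs, ending in layer $D^i$. Assign $k$ of these legs to each layer $L_j$ with $D^{i-1}<j\le D^i$. On each leg, put $x_v=1/k$ on the vertex in its assigned layer and $0$ elsewhere. This is feasible, and it allows $y_v=1$ on every leaf. By~\eqref{eq:budget}, a strategy cuts at most a $D/(k(D-1))$ fraction of the legs of a hub. For large $D$ and then large $N$, the proof of Lemma~\ref{lem:int} gives $\opt(T,s)\le(1-(1-1/k)^k+\epsilon)N$.

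\medskip
\noindent{\bf Bounded degrees:}
Here we let the legs branch off gradually.

\begin{theorem}\label{thm:degree}
For every $d\ge4$, there is a tree $T$ of maximum degree $d$ with $\gap(T,s)\le1-1/e+6/(d-2)$.
\end{theorem}

\begin{proof}
Let $k=d-1\ge3$, and keep the hubs, their layers and their weights from the main construction. Replace the legs of hub $i$ by a complete $k$-ary tree of depth $i+1$ rooted at that hub. Continue each of its $k^{i+1}$ leaves by a path of new vertices, a \emph{tail}, ending at a hub in layer $k^i$. The tails are nonempty, because $2<k$ (for $i=1$) and $k^{i-1}+i+1<k^i$ (for $i\ge2$). Let $n_0$ be the number of vertices so far.

All weights are powers of $1/k$. Take $N$ to be a large power of $k$, and root at each terminal $t$ a complete $k$-ary tree with $Nw(t)\ge k$ leaves. The resulting tree has maximum degree $d$, with $N$ leaves and at most $n_0+N/(k-1)$ other vertices. Extend $w$ to all vertices by letting $w(v)$ be the fraction of the leaves that lie in the subtree of $v$.

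Consider the part of the tree that replaces the legs of hub $i$. For each of its vertices $v$ in a layer reserved for hub $i$, set $x_v=w(v)/w(\text{hub }i)$. Each such layer sums to $1$, and each such value is at least $1/k^{i+1}$. As in Lemma~\ref{lem:frac}, we get $\lp(T,s)\ge(1-1/k)N$.

Now fix a strategy. Replacing each $u_t$ by its ancestor in $L_t$, or dropping it if it lies above $L_t$, loses no saved vertex. We may therefore assume that each layer has at most one blocked vertex. Call the non-root vertices of all the $k$-ary trees \emph{forks}. Every vertex other than $s$ is a fork or lies on a tail. By the first paragraph of the proof of Lemma~\ref{lem:int}, blocked vertices on tails save at most $(1-(1-1/k)^k)N$ leaves.

Consider a fork at distance $r\ge1$ from the root of its $k$-ary tree. If that root is $s$, the fork lies in layer $r$ and has weight $k^{-r}$. If that root was created by hub $j$, the fork lies in layer $k^j+r$ and has weight at most $k^{-(j+1)-r}$. With one blocked vertex per layer, the blocked forks have total weight at most
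\[
\Bigl(1+\sum_{j\ge1}k^{-(j+1)}\Bigr)\sum_{r\ge1}k^{-r}\le\frac{2}{k-1},
\]
so they save at most $2N/(k-1)$ leaves. Adding the non-leaves,
\[
\opt(T,s)\le\Bigl(1-(1-1/k)^k+\frac{3}{k-1}\Bigr)N+n_0.
\]
Dividing as in~\eqref{eq:ratio}, now with $1-1/k\ge2/3$, gives
\[
\gap(T,s)\le1-\frac1e+\frac{11}{2(k-1)}+\frac{3n_0}{2N}.
\]
For large $N$, this is at most $1-1/e+6/(d-2)$.
\end{proof}

\section{Conclusion and Open Problems}

The gap of $1-1/e$ comes from a single count: hub $i$ has $k$ times as many legs as there are time steps in which to cut them. Our tree, like that of~\cite{CV}, has tower-type size in $1/\epsilon$, and we do not know whether this is necessary. Our fractional solution violates the additional constraints of Hartke~\cite{Hartke}, so it does not determine the gap of that stronger LP, which~\cite{CV} places between $1-1/e$ and $5/6$.

\end{document}
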